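\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp width and systolic inequalities on convex hypersurfaces]{Sharp section, width, and systolic inequalities\\ on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean volume of the central sections of a star body of given volume is largest for a centered ball. For surface area in place of volume this fails, even up to a constant. We prove that it becomes true for convex bodies: among convex hypersurfaces of given area, the centered sphere is the only maximizer of the mean area of the sections through the origin, in every dimension and codimension.

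As an application, we find the optimal constants in the width--volume inequalities and in the higher systolic inequalities for centrally symmetric convex hypersurfaces. In all cases the round sphere is the only extremal. Without symmetry, we bound the width up to a factor that depends only on the codimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A width--volume inequality states that an $n$-dimensional space of given volume can be swept out by $k$-dimensional cycles of controlled size. A systolic inequality asks instead for a single small cycle in a nontrivial homology class. Through min-max theory in the first case, and minimization in the second, both give upper bounds for the area of the smallest closed minimal submanifold. Their optimal constants are known in very few situations, especially when $k\ge2$.

In this article we determine these constants, for all $1\le k<n$, in the class of centrally symmetric convex hypersurfaces of $\R^{n+1}$. The extremal is always the round sphere. This is an extrinsic phenomenon: for $k=2$ and $n=3$, positive sectional curvature does not imply the systolic inequality with any constant.

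Volume bounds of this type on convex hypersurfaces go back to Treibergs~\cite{Treibergs} and Croke~\cite{Croke}, whose constants are not optimal. The sharp estimates of \'Alvarez Paiva~\cite{AP} and of Dibble and Hoisington~\cite{DH1,DH2} concern curves, and involve the mean width or a curvature integral instead of the area. To our knowledge, no sharp bound in terms of the area was available for any $k\ge2$.

Our results follow from a new isoperimetric inequality for the surface area of the sections of a convex body. It requires no symmetry and no regularity.

\subsection{Classical systolic and width--volume inequalities}

Given a Riemannian metric $g$ on $\RP^n$, let $\sys_k(g)$ be the infimum of the volumes of the Lipschitz $k$-cycles that represent the nonzero class of $H_k(\RP^n;\Z_2)$. For the metric of constant curvature one, the Crofton formula shows that projective subspaces are minimizers, and thus $\sys_k=|\Sph^k|/2$. The model for all sharp results in the subject is the following.

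\begin{theorem}[Pu \cite{Pu}]
Every Riemannian metric $g$ on $\RP^2$ satisfies $\sys_1(g)^2\le\frac{\pi}{2}\Vol(g)$, with equality only if $g$ has constant curvature.
\end{theorem}

Berger~\cite{Berger} began the study of its analogues in higher dimensions and for cycles of every dimension. The basic question is which metrics on $\RP^n$ satisfy
\begin{equation}\label{eq:berger}
\left(\frac{2\sys_k(g)}{|\Sph^k|}\right)^{1/k}\le\left(\frac{2\Vol(g)}{|\Sph^n|}\right)^{1/n}.
\end{equation}
Metrics conformal to the round one do, by the averaging argument of Pu. Ambrozio and Montezuma~\cite{AM} obtained related sharp results in the conformal classes of the homogeneous metrics on $\RP^3$.

For $k\ge2$ some restriction on $g$ is necessary. Indeed, shrink the fibers of the Hopf fibration $\RP^3\to\Sph^2$ by a factor $a\in(0,1)$. The resulting metric has positive sectional curvature and volume $\pi^2a$. A nontrivial $2$-cycle meets every fiber, so it projects onto the base, which has area~$\pi$. Hence $\sys_2\ge\pi$ for all $a$.

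Concerning widths, Guth~\cite{Guth} proved that a bounded open set $U\subset\R^n$ can be swept out by relative $k$-cycles of volume at most $C(n)|U|^{k/n}$. For $k=n-1$, Glynn-Adey and Liokumovich~\cite{GL} and Sabourau~\cite{Sabourau} established the same bound on closed manifolds with nonnegative Ricci curvature. The constants in these results are not optimal. The $k$-width of the unit sphere $\Sph^n$ equals $|\Sph^k|$, by work of Almgren; see~\cite{Gromov,GuthWaist}.

\subsection{A sharp inequality for the sections of convex hypersurfaces}

Let $K\subset\R^{n+1}$ be a convex body containing the origin in its interior, and let $\Sigma=\partial K$. We denote by $\mathcal G_{k+1}$ the Grassmannian of $(k+1)$-dimensional linear subspaces of $\R^{n+1}$, and by $dF$ its invariant probability measure. For $1\le k\le n$ we define
\begin{equation}\label{eq:Rk}
R_k(\Sigma):=\left(\frac{1}{|\Sph^k|}\int_{\mathcal G_{k+1}}|\Sigma\cap F|\,dF\right)^{1/k},
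\end{equation}
where $|\Sigma\cap F|$ is the $k$-dimensional measure of the section. Thus
$$
R_n(\Sigma)=\left(\frac{|\Sigma|}{|\Sph^n|}\right)^{1/n}
$$
is the radius of the sphere with the same area as $\Sigma$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\Sigma$ be the boundary of a convex body $K\subset\R^{n+1}$ containing the origin in its interior. Then
\begin{equation}\label{eq:chain}
R_1(\Sigma)\le R_2(\Sigma)\le\dots\le R_n(\Sigma).
\end{equation}
In particular, for $1\le k\le n-1$,
\begin{equation}\label{eq:main}
\int_{\mathcal G_{k+1}}|\Sigma\cap F|\,dF\le|\Sph^k|\left(\frac{|\Sigma|}{|\Sph^n|}\right)^{k/n}.
\end{equation}
Equality holds in \eqref{eq:main}, or in any one of the inequalities \eqref{eq:chain}, if and only if $K$ is a ball centered at the origin.
\end{theorem}

The corresponding inequalities for the volumes of the sections $K\cap F$ are the dual Aleksandrov--Fenchel inequalities of Lutwak~\cite{Lutwak}. They follow from H\"older's inequality and hold for all star bodies. In contrast, \eqref{eq:main} fails for star bodies even if its right-hand side is multiplied by an arbitrary constant; see Proposition~\ref{prop:star}.

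Since a section is contained in the corresponding projection, Kubota's formula gives a sharp bound for $R_k(\Sigma)$ in terms of the $k$-th intrinsic volume of $K$. By the Aleksandrov--Fenchel inequalities, \eqref{eq:main} is stronger than that bound. Flat bodies show that the area cannot in turn be replaced by the enclosed volume.

Theorem~\ref{thm:main} also bears on the Busemann--Petty problem for surface area. This problem asks whether, for symmetric convex bodies $L$ and $K$, the inequalities $|\partial L\cap F|\le|\partial K\cap F|$ for all hyperplanes $F$ through the origin imply $|\partial L|\le|\partial K|$. K\"onig and Koldobsky~\cite{KK} showed that the answer is negative in dimension $14$ and higher. By \eqref{eq:main}, it is affirmative in every dimension when $L$ is a ball. For inequalities in the direction opposite to \eqref{eq:main}, see Brazitikos and Liakopoulos~\cite{BL}.

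\subsection{An application to widths and systoles}

Our first application provides a family of parallel sections that are all small.

\begin{theorem}\label{thm:width}
Let $1\le k\le n-1$, and let $\Sigma$ be the boundary of a convex body $K\subset\R^{n+1}$. Then there exists $F\in\mathcal G_{k+1}$ such that
\begin{equation}\label{eq:width}
|\Sigma\cap(F+y)|\le C\,|\Sph^k|\left(\frac{|\Sigma|}{|\Sph^n|}\right)^{k/n}
\end{equation}
for every translate $F+y$ that meets the interior of $K$, where:
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item $C=1$ if $K$ is centrally symmetric. Unless $K$ is a ball, one can then take $C<1$.
\item $C=\big(\frac{n+2}{k+1}\big)^k\le e^{n-k+1}$ in general.
\end{enumerate}
\end{theorem}

When $\Sigma$ is smooth and strictly convex, the sections parallel to $F$ form a sweepout of $\Sigma$. Hence, \emph{among centrally symmetric hypersurfaces of this type with given area, the round sphere is the unique maximizer of the $k$-width, for every $k$}. Moreover, central hyperplanes bisect the area of a symmetric hypersurface. Therefore the round sphere is also the unique maximizer of the Cheeger constant in this class.

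Some symmetry assumption is needed for $C=1$, at least when $n=2$, as shown by the example of Calabi and Croke~\cite{Croke}. Let $K$ be a thin prism over an equilateral triangle of height $h$. In every family of parallel planes there are sections of length at least~$2h$, while $|\Sigma|$ is close to $2h^2/\sqrt3$. The ratio of squared length to area is thus close to $2\sqrt3$ or larger, and $2\sqrt3>\pi$. We do not determine the optimal constant in the non-symmetric case.

Our second application answers the question \eqref{eq:berger} for the metrics induced by convex hypersurfaces.

\begin{theorem}\label{thm:systole}
Let $1\le k\le n-1$, and let $\Sigma\subset\R^{n+1}$ be a smooth closed convex hypersurface with $\Sigma=-\Sigma$. Then the metric $g$ induced on $\RP^n\simeq\Sigma/\{\pm1\}$ satisfies \eqref{eq:berger}. Equality holds if and only if $\Sigma$ is a round sphere.
\end{theorem}

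Theorems~\ref{thm:main} and~\ref{thm:systole} remain true in hyperbolic space; see Theorem~\ref{thm:hyp}.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

It is enough to treat hyperplane sections. On $\Sigma$, let $\rho=|x|$ and $t=x\cdot\nu/|x|$, where $\nu$ is the outer unit normal. An integral-geometric computation bounds the mean area of the hyperplane sections by a multiple of
\begin{equation}\label{eq:weighted}
\int_\Sigma\frac{\chi(t)}{\rho}\,dx,\qquad\text{where}\quad\chi(t):=\sqrt{\frac{n-1+t^2}{n}}.
\end{equation}
Integrals of powers of $\rho$ on convex hypersurfaces of given area, without the angular factor, are studied by Csat\'o, Giovagnoli, and Roy~\cite{CGR}.

To estimate \eqref{eq:weighted} we use the Gauss law $\int_\Sigma t\rho^{-n}\,dx=|\Sph^n|$. The device of combining this identity with H\"older's inequality on a convex hypersurface appears in Cabr\'e, Cozzi, and Csat\'o~\cite{CCC}, where it gives a lower bound for the nonlocal mean curvature. Here it would suffice if $\chi(t)^n\le t$. However, the opposite inequality holds, although the two sides agree to first order at $t=1$.

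We absorb this error by means of convexity. A weighted Minkowski formula shows that
$$
\int_\Sigma\Big(nG+(1-t^2)(\rho\,G_\rho-t\,G_t)\Big)\,dx\ge0
$$
whenever $G=G(\rho,t)$ is nonnegative and nonincreasing in $t$. The main point is to find a function $G$ for which this integrand lies below the defect in the pointwise (Young) form of H\"older's inequality. Our choice is explicit, and works in all dimensions. It is supported in the region $\rho^n(1+t)\le2R_n(\Sigma)^n$.

\subsection{Plan of the paper}

In Section~\ref{sec:polar} we bound the mean area of the hyperplane sections by \eqref{eq:weighted}.

In Section~\ref{sec:weighted} we prove the sharp estimate for \eqref{eq:weighted}.

In Section~\ref{sec:general} we deduce Theorem~\ref{thm:main} and show that it fails for star bodies.

In Section~\ref{sec:applications} we prove Theorems~\ref{thm:width} and~\ref{thm:systole}.

In Section~\ref{sec:hyp} we treat hyperbolic space.

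Appendix~\ref{app} contains the proof of a standard approximation lemma.

\subsection{Notation}

A convex body is a compact convex set with nonempty interior. The symbol $|\cdot|$ stands for the Hausdorff measure of the appropriate dimension. We write $dx$ for the area element of $\Sigma$ and $d\omega$ for that of the unit sphere $\Sph^n\subset\R^{n+1}$. If $\Sigma$ is smooth, $A=d\nu$ is its second fundamental form and $H$ is the trace of $A$. Thus $A\ge0$ on convex hypersurfaces. Throughout, $n\ge2$.

\section{An upper bound on the mean area of the sections}\label{sec:polar}

\noindent
Convexity is not needed in this section. Let $r:\Sph^n\to(0,+\infty)$ be a Lipschitz function, and set
$$
\Sigma=\{r(\omega)\,\omega:\omega\in\Sph^n\},\qquad p:=\nabla\log r.
$$
The boundary of a convex body containing the origin in its interior is of this form. Where $r$ is differentiable we have $\nu=(\omega-p)/\sqrt{1+|p|^2}$, and hence
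\begin{equation}\label{eq:polar}
\rho=r,\qquad t=\frac{1}{\sqrt{1+|p|^2}}\in(0,1],\qquad dx=\frac{\rho^n}{t}\,d\omega.
\end{equation}
The last identity gives at once the Gauss law
\begin{equation}\label{eq:gauss}
\int_\Sigma\frac{t}{\rho^n}\,dx=|\Sph^n|.
\end{equation}

We define $R_k(\Sigma)$ by \eqref{eq:Rk} also in this generality.

\begin{lemma}\label{lem:crofton}
For $1\le k\le n$,
\begin{equation}\label{eq:crofton}
R_k(\Sigma)^k=\frac1{|\Sph^n|}\int_{\Sph^n}r^k\left(\int\sqrt{1+|p_V|^2}\,dV\right)d\omega.
\end{equation}
Here $dV$ is the invariant probability measure on the $k$-dimensional subspaces $V$ of $\omega^\perp$, and $p_V$ is the orthogonal projection of $p(\omega)$ onto $V$. In particular,
\begin{equation}\label{eq:jensen}
R_{n-1}(\Sigma)^{n-1}\le\frac1{|\Sph^n|}\int_\Sigma\frac{\chi(t)}{\rho}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(\omega,F)$ with $F\in\mathcal G_{k+1}$ and $\omega\in\Sph^n\cap F$, and write $V=F\cap\omega^\perp$. The orthogonal group acts transitively on these pairs, so they carry a unique invariant probability measure. It can be obtained by choosing uniformly first $F$ and then $\omega$, or first $\omega$ and then $V$.

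By Rademacher's theorem, it follows that for almost every $F$ the function $r$ is differentiable at almost every point of $\Sph^n\cap F$. At such points, the gradient of the restriction of $\log r$ to $\Sph^n\cap F$ is $p_V$. The formula for the area element in \eqref{eq:polar}, applied within $F$, gives
$$
|\Sigma\cap F|=\int_{\Sph^n\cap F}r^k\sqrt{1+|p_V|^2}.
$$
Averaging over $F$ and exchanging the order of the two choices, we get \eqref{eq:crofton}.

Let now $k=n-1$. The mean of $|p_V|^2$ is $\frac{n-1}{n}|p|^2$. By Jensen's inequality, the inner integral in \eqref{eq:crofton} is at most
$$
\sqrt{1+\frac{n-1}{n}|p|^2}=\frac{\chi(t)}{t}.
$$
Since $r^{n-1}t^{-1}d\omega=\rho^{-1}dx$, this proves \eqref{eq:jensen}.
\end{proof}

\section{A sharp weighted area inequality}\label{sec:weighted}

\noindent
The goal of this section is the following estimate, which is the core of the paper.

\begin{proposition}\label{prop:weighted}
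Let $\Sigma$ be the boundary of a convex body in $\R^{n+1}$ containing the origin in its interior. Then
\begin{equation}\label{eq:key}
\int_\Sigma\frac{\chi(t)}{\rho}\,dx+\frac1{8n^2}\int_\Sigma\frac{t^2(1-t)^2}{\rho}\,dx\le|\Sph^n|\,R_n(\Sigma)^{n-1}.
\end{equation}
\end{proposition}

We need three lemmas. The first is a weighted form of the Minkowski formula, and it is the only place where convexity is used. For a $C^1$ function $G=G(\rho,t)$ on $(0,+\infty)\times(0,1]$, we set
$$
\mathcal LG:=nG+(1-t^2)\big(\rho\,G_\rho-t\,G_t\big).
$$

\begin{lemma}\label{lem:minkowski}
Let $\Sigma$ be as in Proposition~\ref{prop:weighted}. If $G\ge0$ and $G_t\le0$, then
$$
\int_\Sigma\mathcal LG\,dx\ge0.
$$
\end{lemma}

\begin{proof}
Assume first that $\Sigma$ is smooth. Let $x^\top=x-\rho t\,\nu$ be the tangential part of the position vector, so that $|x^\top|^2=\rho^2(1-t^2)$. We have
$$
\dive_\Sigma x^\top=n-\rho tH,\qquad\nabla_\Sigma\rho=\frac{x^\top}{\rho},\qquad\nabla_\Sigma(\rho t)=Ax^\top.
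$$
The last two identities give $\nabla_\Sigma t=\rho^{-1}Ax^\top-t\rho^{-2}x^\top$. Therefore
\begin{equation}\label{eq:div}
\dive_\Sigma(G\,x^\top)=\mathcal LG-\rho tH\,G+\frac{G_t}{\rho}\,A(x^\top,x^\top).
\end{equation}
The left-hand side has zero integral. The last two terms are nonpositive, because $A\ge0$, $t>0$, $G\ge0$, and $G_t\le0$. This proves the lemma in the smooth case.

In general, by \eqref{eq:polar} the integral of $\mathcal LG$ is the integral over $\Sph^n$ of a continuous function of $r$ and $\nabla r$. We conclude by Lemma~\ref{lem:approx} and dominated convergence.
\end{proof}

The other two lemmas are elementary. In both we use the notation
$$
m:=\frac{1+t}{2},\qquad\varepsilon(t):=n-1+tm-n\,\chi(t)\,m^{1/n}.
$$

\begin{lemma}\label{lem:eps}
For every $t\in(0,1]$ we have $\varepsilon(t)\ge\dfrac{t^2(1-t)^2}{8n}$.
\end{lemma}

\begin{proof}
Set $a=n-1+tm$ and $b=n\chi(t)m^{1/n}$. Since $2/n\le1$, concavity gives
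$$
m^{2/n}\le1+\frac2n(m-1)=\frac{n-1+t}{n}.
$$
Hence $b^2\le(n-1+t^2)(n-1+t)$. As $2tm=t+t^2$, we find
$$
a^2-b^2\ge t^2m^2-t^3=\frac{t^2(1-t)^2}{4}.
$$
Thus $0<b\le a\le n$, and the claim follows on dividing by $a+b\le2n$.
\end{proof}

We now introduce the function $G$. Let
$$
\Phi(z):=\begin{cases}0&\text{if }0<z\le1,\\[2pt]\dfrac{z^n-nz+n-1}{n}&\text{if }z\ge1.\end{cases}
$$
This function is $C^1$, nonnegative, and nondecreasing. Given $R>0$, we define
\begin{equation}\label{eq:G}
G(\rho,t):=\Phi(z),\qquad\text{where}\quad z:=\frac{R}{\rho}\,m^{-1/n}.
\end{equation}
Since $z$ is decreasing in $t$, we have $G\ge0$ and $G_t\le0$.

\begin{lemma}\label{lem:pointwise}
For all $R,\rho>0$ and $t\in(0,1]$, the function \eqref{eq:G} satisfies
\begin{equation}\label{eq:pointwise}
n-1+t\,\frac{R^n}{\rho^n}-n\,\chi(t)\,\frac R\rho\ \ge\ \mathcal LG+\varepsilon(t)\,\frac R\rho.
\end{equation}
\end{lemma}

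\begin{proof}
Denote the left-hand side by $D$. Since $R/\rho=m^{1/n}z$, the definition of $\varepsilon$ gives
\begin{equation}\label{eq:D}
D=\varepsilon(t)\,z+(n-1)(1-z)+tm\,(z^n-z).
\end{equation}
As $\varepsilon\ge0$ and $z\ge R/\rho$, it is enough to show that $D\ge\mathcal LG+\varepsilon(t)z$. We consider two cases.

\emph{Case 1.} Assume that $z\le1$. Then $\Phi(z)=\Phi'(z)=0$, and so $\mathcal LG=0$. Moreover,
$$
0\le z-z^n=z(1-z)(1+z+\dots+z^{n-2})\le(n-1)(1-z).
$$
Since $tm\le1$, we deduce from \eqref{eq:D} that $D\ge\varepsilon(t)z$.

\emph{Case 2.} Assume that $z\ge1$. Then
$$
n\Phi(z)=(n-1)(1-z)+(z^n-z)\qquad\text{and}\qquad z\Phi'(z)=z^n-z.
$$
Using that $\rho\,z_\rho=-z$ and $z_t=-\dfrac{z}{n(1+t)}$, we compute
\begin{align*}
\mathcal LG&=n\Phi(z)-(1-t^2)\left(1-\frac{t}{n(1+t)}\right)z\Phi'(z)\\
&=(n-1)(1-z)+\left(t^2+\frac{t(1-t)}{n}\right)(z^n-z).
\end{align*}
On the other hand, $tm=t^2+t(1-t)/2$. Subtracting from \eqref{eq:D}, we obtain
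$$
D-\mathcal LG=\varepsilon(t)\,z+\left(\frac12-\frac1n\right)t(1-t)(z^n-z)\ge\varepsilon(t)\,z.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
We integrate \eqref{eq:pointwise} over $\Sigma$. By the Gauss law \eqref{eq:gauss} and Lemma~\ref{lem:minkowski},
$$
R\int_\Sigma\frac{n\chi(t)+\varepsilon(t)}{\rho}\,dx\le(n-1)|\Sigma|+R^n|\Sph^n|.
$$
For $R=R_n(\Sigma)$ the right-hand side equals $nR^n|\Sph^n|$. Dividing by $nR$ and using Lemma~\ref{lem:eps}, we arrive at \eqref{eq:key}.
\end{proof}

\section{Sections of arbitrary dimension}\label{sec:general}

\noindent
We first settle the case of hyperplanes, and then apply it inside each subspace.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequalities \eqref{eq:jensen} and \eqref{eq:key} give
\begin{equation}\label{eq:hyperplane}
R_{n-1}(\Sigma)\le R_n(\Sigma).
\end{equation}
If equality holds, the second integral in \eqref{eq:key} vanishes. Since $t>0$, this forces $t=1$ almost everywhere. By \eqref{eq:polar}, the Lipschitz function $r$ then has zero gradient, and $K$ is a ball centered at the origin.

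Let now $2\le k\le n$. For $F\in\mathcal G_{k+1}$, the set $K\cap F$ is a convex body in $F$ containing the origin in its relative interior, and its relative boundary is $\Sigma\cap F$. Applying \eqref{eq:hyperplane} in $F$, we get
\begin{equation}\label{eq:inF}
\frac1{|\Sph^{k-1}|}\int_{E\subset F}|\Sigma\cap E|\,dE\le\left(\frac{|\Sigma\cap F|}{|\Sph^k|}\right)^{\frac{k-1}{k}},
\end{equation}
where $E$ is uniformly distributed among the hyperplanes of $F$ through the origin. If $F$ is uniformly distributed in $\mathcal G_{k+1}$, then $E$ is uniformly distributed in $\mathcal G_k$. We average \eqref{eq:inF} over $F$ and use Jensen's inequality to conclude that
$$
R_{k-1}(\Sigma)^{k-1}\le\int_{\mathcal G_{k+1}}\left(\frac{|\Sigma\cap F|}{|\Sph^k|}\right)^{\frac{k-1}{k}}dF\le R_k(\Sigma)^{k-1}.
$$
This proves \eqref{eq:chain}, and hence \eqref{eq:main}.

Suppose that $R_{k-1}(\Sigma)=R_k(\Sigma)$. Then equality holds in \eqref{eq:inF} for almost every $F$, so $r$ is constant on $\Sph^n\cap F$ for almost every $F$. By continuity, the same is true for every~$F$. Any two points of $\Sph^n$ lie in a common $F$, and therefore $r$ is constant. Equality in \eqref{eq:main} implies $R_{n-1}(\Sigma)=R_n(\Sigma)$, and leads to the same conclusion. Conversely, for a centered ball all the numbers $R_k(\Sigma)$ are equal to its radius.
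\end{proof}

The next result shows that convexity cannot be relaxed to star-shapedness.

\begin{proposition}\label{prop:star}
There exist smooth hypersurfaces $\Sigma_j=-\Sigma_j$, star-shaped with respect to the origin, such that $R_k(\Sigma_j)/R_n(\Sigma_j)\to+\infty$ for every $1\le k\le n-1$.
\end{proposition}

\begin{proof}
Take $r_j(\omega)=\exp\big(j^{-1}\cos(j^2\omega_1)\big)$. Then $e^{-1}\le r_j\le e$ and
$$
|p_j|=j\,|\sin(j^2\omega_1)|\sqrt{1-\omega_1^2}.
$$
Hence $|p_j|\le j$, and $\int_{\Sph^n}|p_j|\,d\omega\ge cj$ for large $j$. Here $c$ and $C$ denote positive constants depending only on $n$. The mean of $|p_V|$ over $V$ is at least $c|p|$. Thus \eqref{eq:crofton} gives $R_k(\Sigma_j)^k\ge cj$ and $R_n(\Sigma_j)^n\le Cj$. The claim follows since $k<n$.
\end{proof}

\section{Application to widths and systoles}\label{sec:applications}

\noindent
By Theorem~\ref{thm:main}, if the origin is interior to $K$ there exists $F\in\mathcal G_{k+1}$ with
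\begin{equation}\label{eq:goodF}
|\Sigma\cap F|\le|\Sph^k|\,R_n(\Sigma)^k.
\end{equation}
We can take the inequality to be strict unless $K$ is a centered ball.

To pass from $F$ to its translates we use two known results on the intrinsic volume $V_k$. Recall that $V_k$ is monotone under inclusion, and that $V_k(L)=|\partial L|/2$ for a convex body $L$ of dimension $k+1$. The first result is the general Brunn--Minkowski theorem: $V_k^{1/k}$ is concave under Minkowski addition; see~\cite[Section~7.4]{Schneider}. The second is the following.

\begin{theorem}[Stephen and Yaskin \cite{SY}]\label{thm:SY}
Let $K\subset\R^d$ be a convex body with centroid at the origin, and let $F$ be a linear subspace with $1\le i\le\dim F<d$. Then
$$
V_i(K\cap F)\ge\left(\frac{i+1}{d+1}\right)^i\max_{y\in K}V_i\big((K-y)\cap F\big).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We place the origin at the centroid of $K$ and choose $F$ as in \eqref{eq:goodF}. Suppose that $F+y$ meets the interior of $K$, and set $K_y:=(K-y)\cap F$. This is a convex body in $F$, and $|\Sigma\cap(F+y)|=2V_k(K_y)$.

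If $K$ is centrally symmetric, then $K=-K$ and $K_{-y}=-K_y$. By convexity, $\frac12K_y+\frac12K_{-y}\subset K_0$. The Brunn--Minkowski theorem yields
$$
V_k(K_0)^{1/k}\ge\tfrac12V_k(K_y)^{1/k}+\tfrac12V_k(-K_y)^{1/k}=V_k(K_y)^{1/k}.
$$
Together with \eqref{eq:goodF} and the remark that follows it, this proves $(a)$.

In general, we may assume that $y\in K$. Theorem~\ref{thm:SY}, with $d=n+1$ and $i=k$, gives $V_k(K_y)\le\big(\frac{n+2}{k+1}\big)^kV_k(K_0)$. Finally,
$$
\left(\frac{n+2}{k+1}\right)^k=\left(1+\frac{n-k+1}{k+1}\right)^k\le e^{n-k+1},
$$
and $(b)$ follows from \eqref{eq:goodF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systole}]
The radial projection $\Sigma\to\Sph^n$ is an odd diffeomorphism, and it maps $\Sigma\cap F$ onto $\Sph^n\cap F$. Hence $(\Sigma\cap F)/\{\pm1\}$ represents the nonzero class of $H_k(\RP^n;\Z_2)$, for every $F\in\mathcal G_{k+1}$. Its volume is $|\Sigma\cap F|/2$, while $\Vol(g)=|\Sigma|/2$. Choosing $F$ as in \eqref{eq:goodF}, we obtain \eqref{eq:berger}, with strict inequality unless $\Sigma$ is a round sphere. For round spheres equality holds, as recalled in the introduction.
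\end{proof}

\section{Convex hypersurfaces of hyperbolic space}\label{sec:hyp}

\noindent
Fix a point $o\in\Hyp^{n+1}$. We identify each linear subspace of $T_o\Hyp^{n+1}$ with the totally geodesic submanifold tangent to it, and we define $R_k(\Sigma)$ by \eqref{eq:Rk}. The role of the map $x\mapsto-x$ is played by the geodesic symmetry at $o$.

\begin{theorem}\label{thm:hyp}
Theorems~\ref{thm:main} and~\ref{thm:systole} hold for boundaries of compact convex subsets of $\Hyp^{n+1}$ containing $o$ in their interior. The extremals are the geodesic spheres centered at $o$.
\end{theorem}

\begin{proof}
In polar coordinates at $o$ the metric is $ds^2+\sinh^2\!s\,g_{\Sph^n}$, and $\Sigma$ is the graph of a Lipschitz function $s=s(\omega)$. Set
$$
\rho=r:=\sinh s,\qquad p:=\frac{\nabla s}{\sinh s},\qquad t:=\langle\partial_s,\nu\rangle.
$$
With these definitions, \eqref{eq:polar} holds on $\Sigma$ and on each of its sections. Hence \eqref{eq:gauss} and Lemma~\ref{lem:crofton} hold as well.

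We next check Lemma~\ref{lem:minkowski}. Let $\Sigma$ be smooth. The vector field $X=\rho\,\partial_s$ satisfies $\nabla X=c\,\mathrm{Id}$, where $c=\cosh s=\sqrt{1+\rho^2}$. Therefore
$$
\dive_\Sigma X^\top=nc-\rho tH,\qquad\nabla_\Sigma\rho=\frac{c\,X^\top}{\rho},\qquad\nabla_\Sigma(\rho t)=AX^\top.
$$
It follows that \eqref{eq:div} holds with $X^\top$ in place of $x^\top$ and $c\,\mathcal LG$ in place of $\mathcal LG$. We apply it to $G/c$, which is also nonnegative and nonincreasing in $t$, and obtain
$$
0\le\int_\Sigma c\,\mathcal L(G/c)\,dx=\int_\Sigma\left(\mathcal LG-(1-t^2)\frac{\rho^2}{1+\rho^2}\,G\right)dx\le\int_\Sigma\mathcal LG\,dx.
$$
In the Klein model centered at $o$, our convex set is a Euclidean convex body with radial function $\tanh s$. Thus Lemma~\ref{lem:approx} removes the smoothness assumption.

Lemmas~\ref{lem:eps} and~\ref{lem:pointwise} do not involve the ambient space. Consequently, the proofs of Proposition~\ref{prop:weighted} and of Theorems~\ref{thm:main} and~\ref{thm:systole} apply without change.
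\end{proof}

\appendix
\section{Approximation by smooth convex bodies}\label{app}

\noindent
We include a proof of the following standard fact, which was used in Lemma~\ref{lem:minkowski}.

\begin{lemma}\label{lem:approx}
Let $K\subset\R^{n+1}$ be a convex body containing the origin in its interior, with radial function $r$. Then there exist convex bodies $K_j$ with smooth boundary whose radial functions $r_j$ satisfy
$$
r_j\to r\ \text{ uniformly},\qquad\sup_j\|\nabla r_j\|_{L^\infty}<+\infty,\qquad\nabla r_j\to\nabla r\ \text{ almost everywhere}.
$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the gauge of $K$. It is convex, Lipschitz, and positively homogeneous, and $\gamma=1/r$ on $\Sph^n$. By mollification we find smooth convex functions $\varphi_j$ with $|\varphi_j-\gamma|\le\delta_j<1$ and $\delta_j\to0$. Set $K_j:=\{\varphi_j\le1\}$. Then
$$
(1-\delta_j)K\subset K_j\subset(1+\delta_j)K,
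$$
so $r_j\to r$ uniformly. On $\partial K_j$ we have $x\cdot\nabla\varphi_j(x)\ge1-\varphi_j(0)>0$. Hence $\partial K_j$ and $r_j$ are smooth.

The gauges $\gamma_j$ of $K_j$ are convex, uniformly Lipschitz, and converge locally uniformly to $\gamma$. Every limit point of $\nabla\gamma_j(\omega)$ is therefore a subgradient of $\gamma$ at $\omega$. Thus $\nabla\gamma_j(\omega)\to\nabla\gamma(\omega)$ whenever $\gamma$ is differentiable at $\omega$, which by homogeneity happens for almost every $\omega\in\Sph^n$. Since $r_j=1/\gamma_j$ on $\Sph^n$, the lemma follows.
\end{proof}

\end{document}
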